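\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Dy}{\mathcal{D}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[Products in sets of positive measure]
{Cartesian products in sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Brodskii and Eggleston, a plane set of positive measure
contains a product of two perfect sets. We determine how large the factors
can be taken, for any number of factors. Given gauge functions
$g_1,\dots,g_n$, every set of positive measure in $\R^n$ contains a product
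of compact sets $A_i$ with $\Hs^{g_i}(A_i)>0$ if and only if
$\sum_i\log(eg_i(t_i)/t_i)\prod_{l\ne i}g_l(t_l)$ is bounded away from zero.
In the plane both factors can be chosen of positive logarithmic capacity.
We also find the exact gauge for sums $A+B$ contained in a set of positive
measure on the line.
\end{abstract}

\maketitle

\section{Introduction}

Brodskii \cite{Br} and Eggleston \cite{Eg} proved that every set
$E\subset\R^2$ of positive Lebesgue measure contains a product
\begin{equation}\label{product}
A\times B\subset E
\end{equation}
of non-empty perfect sets, where $A$ may be taken of positive measure. One
cannot require both factors to have positive measure: by Steinhaus' theorem,
this fails for $E=\{(x,y):x-y\notin\mathbb Q\}$. Related results were
obtained by Erd\H os and Oxtoby \cite{EO} and by Mycielski \cite{My}.

Laczkovich asked whether the second factor in (\ref{product}) can always be
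given positive Hausdorff dimension. Buczolich \cite{Bu} answered in the
negative. He showed that, as long as $A$ is to have positive Lebesgue
measure, no Hausdorff measure fixed in advance can be guaranteed to be
positive on $B$. This leaves open what can be guaranteed when {\it both}
factors are allowed to be Lebesgue null.

By a {\it gauge} we mean a continuous non-decreasing function $g$ on $[0,1]$
such that $g(0)=0$, $g(1)=1$, and $g(t)/t$ is non-increasing. On the line
the last condition costs no generality, since $g$ and
$t\inf_{s\le t}g(s)/s$ define the same null sets. We write $\Hs^g$ for the
corresponding Hausdorff measure and $|E|$ for the Lebesgue measure of $E$.
Let $n\ge2$. Call a system of gauges $(g_1,\dots,g_n)$ {\it admissible} if
every measurable set $E\subset\R^n$ with $|E|>0$ contains a product
$A_1\times\dots\times A_n$ of compact sets such that
$$
\Hs^{g_i}(A_i)>0\qquad(i=1,\dots,n).
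$$
Buczolich's theorem says that a pair with $g_1(t)=t$ is never admissible. We
know of no earlier result which provides even one admissible pair.

In this paper we find all admissible systems. Set
$$
\Lambda_i(t)=\log\frac{e\,g_i(t)}{t},\qquad
\Theta(t_1,\dots,t_n)=\sum_{i=1}^n\Lambda_i(t_i)\prod_{l\ne i}g_l(t_l).
$$
The functions $\Lambda_i$ are non-increasing and $\Lambda_i\ge1$. We prove
that $(g_1,\dots,g_n)$ {\it is admissible if and only if}
\begin{equation}\label{crit}
\gamma=\inf_{0<t_1,\dots,t_n\le1}\Theta(t_1,\dots,t_n)>0.
\end{equation}
For example, gauges $g_i(t)\asymp(\log(e/t))^{-\alpha_i}$, $\alpha_i>0$,
form an admissible system exactly when
\begin{equation}\label{logs}
\sum_{i=1}^n\frac{\alpha_i}{1+\alpha_i}\le1.
\end{equation}
A system of $n$ equal gauges $g$ is admissible exactly when
\begin{equation}\label{equal}
\liminf_{t\to0}\,g(t)^{n-1}\log\frac1t>0.
\end{equation}
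For $0<\sigma<1$, the pair $(t^\sigma,g)$ is admissible exactly when
\begin{equation}\label{power}
\liminf_{t\to0}\,g(t)\log\log\frac1t>0.
\end{equation}
So the obstruction found by Buczolich disappears as soon as the first factor
is only asked to have dimension at least $\sigma<1$.

At one fixed scale the question belongs to extremal combinatorics. By the
theorems of K\H ov\'ari, S\'os and Tur\'an \cite{KST} and of Erd\H os
\cite{Er}, a dense subset of $\{1,\dots,N\}^n$ contains a product whose
factors have at least $c(\log N)^{1/(n-1)}$ elements, and random sets show
that this order is sharp. Grids of fixed size with well separated nodes were
studied by Carbery, Christ and Wright \cite{CCW} and by Chen, Silier and
Zhang \cite{CSZ}. A lower bound for a Hausdorff measure, however, needs a
single product which is large at all small scales, and it does not follow
from results at separate scales. For sums of integers such a passage is in
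fact impossible. Hern\'andez and Hetzel \cite{HH} showed that dense subsets
of $\{1,\dots,N\}$ contain sums of two sets of size $c\log N$, whereas no
growth rate can be guaranteed for the summands of an infinite sumset in a
set of density one.

Our factors are random. We start with a uniformly distributed point of $E$
and repeatedly double the number of nodes on one of the axes, taking the new
nodes in the intersection of the sections of $E$ determined by the nodes on
the other axes. Each step uses a conditionally independent copy, a device
known from information theory \cite{ZY} and from the entropy approach to
Sidorenko's conjecture \cite{Sz}. The clustering of the nodes is estimated
by the decrements of a normalized entropy under doubling. These decrements
form a telescoping series, and this controls all scales at once.

Section 2 contains the proof of the criterion (\ref{crit}), which is our
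main result. In Section 3 we strengthen the critical case $n=2$,
$\alpha_1=\alpha_2=1$: both factors in (\ref{product}) can be taken of
positive logarithmic capacity, with a bound of sharp power order in $|E|$.
There we also show that condition (\ref{equal}) with $n=2$ is necessary and
sufficient in the corresponding problem for sums $A+B$ on the line.

\section{Hausdorff measures}

We begin with some facts on entropy, the random construction, and a counting
estimate.

For a random vector $X$ in a unit cube with density $f$, put
$$
D(X)=\int f\log f\,dx.
$$
By Jensen's inequality, $D(X)\ge0$, and
\begin{equation}\label{jensen}
\Ex F(X)\le D(X)+\log\int e^{F(x)}\,dx
\end{equation}
for every Borel function $F\ge0$ on the cube. If $D(X,Y)<\infty$, then
$D(X,Y)-D(Y)$ is the mean value of $D$ for the conditional distribution of
$X$ given $Y$. In particular, $D(Y)\le D(X,Y)$.

Let $(X,Y)$ have density $f$ with $D(X,Y)<\infty$, and let $f_Y$ be the
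density of $Y$. We say that $X'$ is a {\it copy of $X$ over $Y$} if
$(X,X',Y)$ has density $f(x,y)f(x',y)/f_Y(y)$. Then $(X',Y)$ has the same
distribution as $(X,Y)$. Taking the mean of the logarithm of the density, we
get
\begin{equation}\label{copy}
D(X,X',Y)=2D(X,Y)-D(Y).
\end{equation}

Now let $E\subset[0,1]^n$ be compact, $|E|>0$. A {\it schedule} is a
sequence $i_0,i_1,\dots$ in $\{1,\dots,n\}$ which takes every value
infinitely often. Given a schedule, put
$$
m_i(s)=2^{\#\{u<s\,:\,i_u=i\}},\qquad\text{so that}\quad
\prod_{i=1}^n m_i(s)=2^s.
$$
We construct random sequences $(x_{i,k})_{k\ge1}$, $i=1,\dots,n$. At time
$s$ the vectors
$$
X_i(s)=(x_{i,1},\dots,x_{i,m_i(s)})
$$
will have been defined. At time $0$ let $(x_{1,1},\dots,x_{n,1})$ be
uniformly distributed in $E$. To pass from $s$ to $s+1$, denote by $Y(s)$
the collection of the vectors $X_l(s)$ with $l\ne i_s$, and append to
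$X_{i_s}(s)$ a copy of $X_{i_s}(s)$ over $Y(s)$. By induction on $s$, the
sequences have the following two properties.

\begin{enumerate}
\item[(a)] Every point $(x_{1,k_1},\dots,x_{n,k_n})$ is uniformly
distributed in $E$.
\item[(b)] If $i$ is fixed and $m$ is a power of $2$, then the blocks
$(x_{i,qm+1},\dots,x_{i,qm+m})$, $q=0,1,\dots$, all have the same
distribution.
\end{enumerate}

Let $A_i$ be the closure of $\{x_{i,k}:k\ge1\}$. Since $E$ is closed, (a)
gives
\begin{equation}\label{inside}
A_1\times\dots\times A_n\subset E\qquad\text{almost surely}.
\end{equation}
Put $D_s=D(X_1(s),\dots,X_n(s))$. Then $D_0=\log(1/|E|)$. By (\ref{copy}),
all $D_s$ are finite and
$$
\frac{D(Y(s))}{2^{s+1}}=\frac{D_s}{2^s}-\frac{D_{s+1}}{2^{s+1}}.
$$
As $D_s\ge0$, we conclude that for every schedule
\begin{equation}\label{tele}
\sum_{s=0}^\infty\frac{D(Y(s))}{2^{s+1}}\le\log\frac1{|E|}.
\end{equation}

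The counting estimate is as follows. Let $g$ be a gauge, $m$ a positive
integer, and $\beta\ge2$. Let $\Dy$ be a family of half-open dyadic
intervals $I\subset[0,1)$ such that
\begin{equation}\label{family}
g(|I|)>\frac1{2m}\qquad\text{and}\qquad
\log\frac{e\,g(|I|)}{|I|}\ge3\beta .
\end{equation}
Such a family is finite. For $x\in[0,1]^m$, call an interval $I\in\Dy$
{\it heavy} if $\#\{k:x_k\in I\}>4m\,g(|I|)$. Let $H(x)$ be the number of
indices $k$ for which $x_k$ belongs to some heavy interval. We claim that
\begin{equation}\label{heavy}
\int_{[0,1]^m}e^{\beta H(x)}\,dx\le e^m.
\end{equation}

To see this, let $\mathcal P$ be the set of pairs $(I,S)$ with $I\in\Dy$,
$S\subset\{1,\dots,m\}$, and $\#S>4m\,g(|I|)$. The maximal heavy intervals
are disjoint. Hence
$$
e^{\beta H(x)}\le\sum_{\mathcal F}\prod_{(I,S)\in\mathcal F}\,
\prod_{k\in S}e^\beta\chi_I(x_k),
$$
where $\mathcal F$ runs over the subsets of $\mathcal P$ in which the sets
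$S$ are pairwise disjoint, the empty subset included. Therefore the integral
in (\ref{heavy}) is at most
$$
\prod_{(I,S)\in\mathcal P}\left(1+(e^\beta|I|)^{\#S}\right)\le e^\Sigma,
\qquad \Sigma=\sum_{(I,S)\in\mathcal P}(e^\beta|I|)^{\#S}.
$$
If $(I,S)\in\mathcal P$ and $\#S=j$, then (\ref{family}) shows that $j\ge3$
and
$$
|I|\le g(|I|)\,e^{1-3\beta}\le\frac jm\,e^{-3\beta}.
$$
There are at most $(em/j)^j$ sets $S$ with $j$ elements, and $1/t$ dyadic
intervals of a given length $t$. Summing first over the dyadic lengths, we
obtain
$$
\Sigma\le\sum_{j\ge3}\left(\frac{em}j\right)^je^{\beta j}\cdot
2\left(\frac jm\,e^{-3\beta}\right)^{j-1}
=\sum_{j\ge3}\frac{2m}j\,e^{j+\beta j-3\beta(j-1)}.
$$
Since $3(j-1)\ge2j$ and $\beta\ge2$, the last exponent is at most $-j$. So
$\Sigma\le m$, and (\ref{heavy}) follows.

\begin{teo}\label{main}
Let $n\ge2$ and let the gauges $g_1,\dots,g_n$ satisfy
{\rm(\ref{crit})}. Then every measurable set $E\subset\R^n$ of positive
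measure contains a product $A_1\times\dots\times A_n$ of compact sets with
$\Hs^{g_i}(A_i)>0$ for all $i$.
\end{teo}

\begin{proof}
After translating $E$ and passing to a subset, we may assume that $E$ is a
compact subset of $[0,1]^n$.

We first choose the schedule. For $m=1,2,4,\dots$ let $\tau_i(m)$ be the
largest $t\in(0,1]$ with $g_i(t)=1/m$, and set
$$
w_i(m)=m\,\Lambda_i(\tau_i(m)).
$$
The function $w_i$ is increasing, $w_i(1)=1$, and $w_i(m)\ge m$. Taking
$t_l=\tau_l(m_l)$ in (\ref{crit}), we get
\begin{equation}\label{weights}
\sum_{l=1}^nw_l(m_l)\ge\gamma\prod_{l=1}^nm_l
\end{equation}
for all powers of two $m_1,\dots,m_n$. Define $i_s$ recursively as an index
$i$ for which $w_i(2m_i(s))$ is smallest. Since $w_i(m)\to\infty$ as
$m\to\infty$, every index is chosen infinitely often. Moreover,
\begin{equation}\label{order}
w_l(m_l(s))\le w_i(2m_i(s))\qquad\text{for all } i,l,s.
\end{equation}
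This is clear for $s=0$. When $s$ increases by one, the right-hand sides do
not decrease, and the only left-hand side that changes becomes the least of
the former right-hand sides. From (\ref{weights}) and (\ref{order}),
\begin{equation}\label{lower}
n\,w_i(2m_i(s))\ge\gamma\,2^s\qquad\text{for all } i,s.
\end{equation}

Carry out the random construction with this schedule. In view of
(\ref{inside}), it suffices to show for each fixed $i$ that
$\Hs^{g_i}(A_i)>0$ almost surely. Write $g=g_i$ and $x_k=x_{i,k}$.

Let $s_0<s_1<\dots$ be the times $s$ at which $i_s\ne i$, and put
$$
M_r=m_i(s_r),\qquad d_r=D(x_1,\dots,x_{M_r}).
$$
The sequence $M_r$ is non-decreasing and unbounded, and $2^{s_r}=2^rM_r$.
The vector $X_i(s_r)$ is a part of $Y(s_r)$. Hence $d_r\le D(Y(s_r))$, and
(\ref{tele}) yields
\begin{equation}\label{summable}
\sum_{r=0}^\infty\frac{d_r}{2^rM_r}<\infty.
\end{equation}

For $r\ge1$ let $\Dy_r$ be the (possibly empty) family of dyadic intervals
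$I\subset[0,1)$ with
$$
\frac1{2M_r}<g(|I|)\le\frac1{2M_{r-1}}.
$$
At the time $s=s_{r-1}+1$ we have $m_i(s)=M_{r-1}$ and $2^s=2^rM_{r-1}$.
If $I\in\Dy_r$, then $|I|\le\tau_i(2M_{r-1})$, and by (\ref{lower})
$$
\Lambda_i(|I|)\ge\frac{w_i(2M_{r-1})}{2M_{r-1}}\ge3\beta_r,
\qquad\text{where}\quad\beta_r=\frac{\gamma\,2^r}{6n}.
$$
Choose $r_0\ge1$ with $\beta_{r_0}\ge2$. For $r\ge r_0$ the family $\Dy_r$
satisfies (\ref{family}) with $m=M_r$ and $\beta=\beta_r$. Let $H_r$ be the
corresponding function $H$. By (\ref{jensen}) and (\ref{heavy}),
$$
\varepsilon_r:=\frac{\Ex H_r(x_1,\dots,x_{M_r})}{M_r}
\le\frac{d_r+M_r}{\beta_rM_r}
=\frac{6n}\gamma\left(\frac{d_r}{2^rM_r}+\frac1{2^r}\right).
$$
Thus $\sum_{r\ge r_0}\varepsilon_r<\infty$ by (\ref{summable}).

For $R\ge r\ge r_0$ divide $(x_1,\dots,x_{M_R})$ into consecutive blocks of
length $M_r$, and let $G_{r,R}$ be the average of $H_r/M_r$ over these
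blocks. By (b), $\Ex G_{r,R}=\varepsilon_r$. An interval $I\in\Dy_r$ which
is not heavy for a given block contains at most $4M_r\,g(|I|)$ terms of that
block. Consequently, for every subfamily $\mathcal U\subset\Dy_r$,
\begin{equation}\label{cover}
\frac1{M_R}\,\#\Big\{k\le M_R:\,x_k\in\bigcup_{I\in\mathcal U}I\Big\}
\le G_{r,R}+4\sum_{I\in\mathcal U}g(|I|).
\end{equation}
Put
$$
G_\rho=\liminf_{R\to\infty}\sum_{r=\rho}^RG_{r,R}\qquad(\rho\ge r_0).
$$
By Fatou's lemma, $\Ex G_\rho\le\sum_{r\ge\rho}\varepsilon_r$, which tends
to zero as $\rho\to\infty$. So, almost surely, $G_\rho<1/2$ for some $\rho$
and all $x_k$ lie in $[0,1)$. Fix such an outcome and such a $\rho$.

Suppose that $\Hs^g(A_i)=0$. As $A_i$ is compact, it has finite covers by
open intervals $J$ with $\sum g(|J|)$ arbitrarily small. Each set
$J\cap[0,1)$ is covered by at most three dyadic intervals of length at most
$|J|$. Hence there is a finite family $\mathcal U$ of dyadic intervals which
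covers all the points $x_k$ and satisfies
$$
\sum_{I\in\mathcal U}g(|I|)\le\min\left(\frac18,\frac1{2M_{\rho-1}}\right).
$$
Every $I\in\mathcal U$ belongs to exactly one $\Dy_r$ with $r\ge\rho$. Apply
(\ref{cover}) to the families $\mathcal U\cap\Dy_r$ and add the resulting
inequalities. For all large $R$ we get
$$
1\le\sum_{r=\rho}^RG_{r,R}+\frac12.
$$
This contradicts $G_\rho<1/2$, and so $\Hs^g(A_i)>0$.
\end{proof}

Condition (\ref{crit}) is also necessary, even if only sets of full measure
are considered. The proof combines the usual random construction for the
finite problem with the Baire category theorem.

\begin{prop}\label{necessity}
If the gauges $g_1,\dots,g_n$ do not satisfy {\rm(\ref{crit})}, then there
is a Borel set $Z\subset\R^n$ of measure zero which meets every product
$A_1\times\dots\times A_n$ of compact sets with $\Hs^{g_i}(A_i)>0$ for all
$i$.
\end{prop}

\begin{proof}
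For $A\subset[0,1]$ let $\Hs^g_\infty(A)$ be the infimum of $\sum g(|I|)$
over all countable covers of $A$ by subintervals of $[0,1]$. This quantity
is positive whenever $\Hs^g(A)>0$.

Let $0<\delta<1$. We construct an open set $U_\delta\subset\R^n$ with
$|U_\delta|\le3\delta$ which meets every product of sets $A_i\subset[0,1]$
with $\Hs^{g_i}_\infty(A_i)\ge\delta$. Choose $t_1,\dots,t_n$ so that
$\Theta(t_1,\dots,t_n)\le\delta^{n+1}/4$, and put
$$
N_i=\lceil1/t_i\rceil,\qquad m_i=\lceil\delta/g_i(t_i)\rceil,\qquad
M=m_1\cdots m_n.
$$
Then $m_i\le N_i\le2/t_i$. Divide the $i$th edge of $[0,1]^n$ into $N_i$
equal closed intervals. A set $A_i$ as above meets at least $m_i$ of them.
We have
$$
\log\binom{N_i}{m_i}\le m_i\log\frac{eN_i}{m_i}
\le m_i\left(\Lambda_i(t_i)+\log\frac2\delta\right)
\le\frac2\delta\,m_i\Lambda_i(t_i).
$$
So the number of ways to choose $m_i$ intervals on the $i$th edge, for all
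$i$, is at most $e^T$, where
$$
T=\frac2\delta\sum_{i=1}^nm_i\Lambda_i(t_i)\ge4.
$$
Since $m_i\le M\delta^{1-n}\prod_{l\ne i}g_l(t_l)$, we also have
$$
T\le2\delta^{-n}M\,\Theta(t_1,\dots,t_n)\le\delta M/2.
$$

Mark each of the $N_1\cdots N_n$ boxes of the partition independently with
probability $\delta$. A choice of intervals as above determines $M$ boxes.
The probability that, for some choice, none of them is marked does not
exceed $e^{T-\delta M}\le e^{-4}$. The probability that the marked boxes
have total measure greater than $2\delta$ is at most $1/2$. Take a marking
for which neither event occurs. Any open set $U_\delta$ of measure at most
$3\delta$ containing the marked boxes has the required property.

The set
$$
Z_0=\bigcap_{q=1}^\infty\,\bigcup_{r\ge q}U_{2^{-r}}
$$
has measure zero. Let $A_i\subset[0,1]$ be compact, $\Hs^{g_i}(A_i)>0$.
Remove from $A_i$ the union of all its relatively open $\Hs^{g_i}$-null
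subsets. There remains a non-empty compact set $K_i$ in which every
non-empty relatively open subset has positive $\Hs^{g_i}$-measure. Thus each
non-empty relatively open subset of $K=K_1\times\dots\times K_n$ meets
$U_{2^{-r}}$ for all large $r$. It follows that the sets
$K\cap\bigcup_{r\ge q}U_{2^{-r}}$ are open and dense in $K$. By Baire's
theorem, $Z_0\cap K\ne\emptyset$. To deal with arbitrary compact sets
$A_i\subset\R$, take $Z=Z_0+\Z^n$.
\end{proof}

\begin{rem}\label{examples}
We verify the examples given in the Introduction. For $\alpha>0$ the
function $(1+\alpha^{-1}\log(1/t))^{-\alpha}$ is a gauge. If
$g_i(t)\asymp(\log(e/t))^{-\alpha_i}$, then $\Lambda_i(t)\asymp\log(e/t)$.
With $v_i=(\log(e/t_i))^{1+\alpha_i}\ge1$ we get
$$
\Theta\asymp(v_1+\dots+v_n)\prod_{i=1}^nv_i^{-\alpha_i/(1+\alpha_i)},
$$
and this is bounded away from zero exactly under condition (\ref{logs}).

For equal gauges, the choice $t_1=\dots=t_n$ in (\ref{crit}) gives
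(\ref{equal}). Conversely, (\ref{equal}) means that
$g(t)\ge c(\log(e/t))^{-1/(n-1)}$, so admissibility follows from the case
$\alpha_i=1/(n-1)$ of (\ref{logs}).

For the pair $(t^\sigma,g)$ we have
$\Theta\asymp g(t_2)\log(e/t_1)+t_1^\sigma\Lambda_2(t_2)$. If (\ref{power})
fails, the choice $t_1^\sigma=(\log(e/t_2))^{-2}$ shows that $\gamma=0$. If
it holds, then $\Lambda_2(t)\asymp\log(e/t)$. In this case the second term
is bounded away from zero when $t_1^\sigma\log(e/t_2)\ge1$, and the first
term is bounded away from zero otherwise.
\end{rem}

\section{Capacity and sums}

For $x\in[0,1]^m$ put
$$
W(x)=\sum_{k\ne l}\log\frac1{|x_k-x_l|}\ge0.
$$
By the Fekete--Szeg\H o theorem (see \cite[Section 5.5]{Ra}), the
logarithmic capacity of a non-empty compact set $A\subset[0,1]$ is given by
\begin{equation}\label{fekete}
\log\frac1{\capa A}=\lim_{m\to\infty}\frac1{m^2}\min_{x\in A^m}W(x).
\end{equation}

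We need to know how $W$ grows when the number of points is doubled. Let
$x,x'\in[0,1]^m$ have $2m$ distinct coordinates, and set
$$
F(x,x')=\sum_{l=1}^m\log\frac m{\min_k|x_k-x'_l|}.
$$
Then
\begin{equation}\label{cauchy}
W(x,x')\le2W(x)+2W(x')+2F(x,x').
\end{equation}
In fact, $W(x,x')=W(x)+W(x')+2C$ with $C=-\sum_{k,l}\log|x_k-x'_l|$, and
Cauchy's determinant formula gives
$$
\exp\left(C-\frac{W(x)+W(x')}2\right)
=\left|\det\left(\frac1{x_k-x'_l}\right)_{k,l}\right|\le e^{F(x,x')}.
$$
The last inequality follows by expanding the determinant, since
$m!\le m^m$. Further, $\int_0^1|u-v|^{-\theta}dv\le2/(1-\theta)$ for
$u\in[0,1]$ and $0<\theta<1$. Hence, for every $x$,
\begin{equation}\label{moment}
\int_{[0,1]^m}e^{\theta F(x,x')}\,dx'
\le\left(\frac{2m^2}{1-\theta}\right)^m.
\end{equation}

\begin{teo}\label{capacity}
Let $E\subset[0,1]^2$ be measurable, $|E|>0$. Then there are compact sets
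$A$ and $B$ such that $A\times B\subset E$ and
\begin{equation}\label{capbound}
(\capa A)^{2/3}(\capa B)^{1/3}\ge\frac{c\,|E|}{\log(e/|E|)},
\end{equation}
where $c>0$ is an absolute constant.
\end{teo}

\begin{proof}
Passing to a subset of at least half the measure, we may assume that $E$ is
compact. Put $L=\log(1/|E|)$. We use the construction of Section 2 with the
schedule $1,2,1,2,\dots$, and write $x_k=x_{1,k}$, $y_k=x_{2,k}$, $A=A_1$,
$B=A_2$. Let
$$
a_r=D(x_1,\dots,x_{2^r}),\qquad b_r=D(y_1,\dots,y_{2^r}).
$$
Then $D(Y(2r-1))=a_r$ and $D(Y(2r))=b_r$ for $r\ge1$, and (\ref{tele})
gives
\begin{equation}\label{budget}
\sum_{r=1}^\infty\frac{a_r}{4^r}
+\frac12\sum_{r=1}^\infty\frac{b_r}{4^r}\le L.
\end{equation}

Let $X$ and $X'$ be the first and the second half of
$(x_1,\dots,x_{2^{r+1}})$, and let $0<\theta<1$. Apply (\ref{jensen}) to the
conditional distribution of $X'$ given $X$, use (\ref{moment}), and take the
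mean. We obtain
$$
\theta\,\Ex F(X,X')\le a_{r+1}-a_r+2^r\log\frac{2\cdot4^r}{1-\theta}.
$$
Set $V_r=4^{-r}\,\Ex W(x_1,\dots,x_{2^r})$. Since $X$ and $X'$ have the same
distribution, (\ref{cauchy}) implies
$$
V_{r+1}\le V_r+\frac1{2\theta}\left(\frac{a_{r+1}-a_r}{4^r}
+\frac1{2^r}\log\frac{2\cdot4^r}{1-\theta}\right).
$$
Here $V_0=0$ and $a_{r+1}\ge a_r\ge0$. Also,
$$
\sum_{r=0}^\infty\frac{a_{r+1}-a_r}{4^r}\le3\sum_{r=1}^\infty\frac{a_r}{4^r},
\qquad
\sum_{r=0}^\infty\frac1{2^r}\log\frac{2\cdot4^r}{1-\theta}
=2\log\frac8{1-\theta}.
$$
Let $J_1=\liminf_{r\to\infty}4^{-r}W(x_1,\dots,x_{2^r})$. Summing over $r$
and using Fatou's lemma, we get
$$
\theta\,\Ex J_1\le\frac32\sum_{r=1}^\infty\frac{a_r}{4^r}
+\log\frac8{1-\theta}.
$$
The same bound, with $b_r$ in place of $a_r$, holds for the quantity $J_2$
formed from the points $y_k$. By (\ref{budget}),
$$
\Ex\left(\frac23J_1+\frac13J_2\right)
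\le\frac1\theta\left(L+\log\frac8{1-\theta}\right).
$$
For $\theta=(L+1)/(L+2)$ the right-hand side is at most
$L+\log(8(L+2))+4$. Hence there is an outcome for which
$A\times B\subset E$ and
$$
\frac23J_1+\frac13J_2\le L+\log(8(L+2))+4.
$$
By (\ref{fekete}), $\capa A\ge e^{-J_1}$ and $\capa B\ge e^{-J_2}$. This
proves (\ref{capbound}).
\end{proof}

The power of $|E|$ in (\ref{capbound}) is sharp. The strip
$\{(x,y)\in[0,1]^2:|x-y|\le\varepsilon\}$, $0<\varepsilon<1$, has measure at
least $\varepsilon$. The factors of any non-empty product contained in it
have diameters at most $2\varepsilon$, and so capacities at most
$\varepsilon/2$. We do not know whether the exponents $2/3$ and $1/3$ can
both be replaced by $1/2$; a related question for finite grids is raised in
\cite{CSZ}.

We close with the problem for sums. For the necessity part we use the
following consequence of a theorem of Dahia, Marciano and Souza \cite{DMS}.
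For every $0<\delta<1$ there is a constant $C_\delta$ such that, for all
large $N$, some set $T\subset\{1,\dots,N\}$ with $\#T\ge(1-\delta)N$
contains no sum $P+Q$ of sets of positive integers with
$\min(\#P,\#Q)\ge C_\delta\log N$.

\begin{prop}\label{sums}
Every measurable set $S\subset\R$ with $|S|>0$ contains a sum $A+B$ of
compact sets of positive logarithmic capacity. Given a gauge $g$, every such
$S$ contains a sum of two compact sets of positive $\Hs^g$-measure if and
only if
\begin{equation}\label{sumcrit}
\liminf_{t\to0}\,g(t)\log\frac1t>0.
\end{equation}
If {\rm(\ref{sumcrit})} fails, there is a counterexample $S$ of full
measure.
\end{prop}

\begin{proof}
The set $\{(x,y):x+y\in S\}$ has positive measure in some unit square. So
the first assertion follows from Theorem \ref{capacity}, and the sufficiency
of (\ref{sumcrit}) follows from Theorem \ref{main} and Remark
\ref{examples}.

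Suppose that (\ref{sumcrit}) fails, and let $0<\delta<1$. There are
arbitrarily small $t$ for which
$$
\delta/g(t)\ge C_\delta\log(2N),\qquad N=\lceil1/t\rceil.
$$
For a sufficiently small $t$ of this kind, take the set
$T\subset\{1,\dots,2N\}$ provided by the result of \cite{DMS}. Let
$O_\delta$ be the union of the open intervals $((j-3)/N,(j+1)/N)$ over
$j\in\{1,\dots,2N\}\setminus T$. Then $|O_\delta|\le8\delta$.

Let $A,B\subset[0,1]$ satisfy $\Hs^g_\infty(A)\ge\delta$ and
$\Hs^g_\infty(B)\ge\delta$. Let $P$ be the set of those $k\in\{1,\dots,N\}$
for which $A$ meets $[(k-1)/N,k/N]$, and define $Q$ in the same way for $B$.
Both sets have at least $\delta/g(t)$ elements. Hence there is
$j\in(P+Q)\setminus T$, and $A+B$ meets $[(j-2)/N,j/N]\subset O_\delta$.

Now apply the category argument from the proof of Proposition
\ref{necessity} to the open sets $\{(x,y):x+y\in O_{2^{-r}}\}$. It shows
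that the null set
$$
Z=\Z+\bigcap_{q=1}^\infty\,\bigcup_{r\ge q}O_{2^{-r}}
$$
meets $A+B$ whenever $A$ and $B$ are compact sets of positive
$\Hs^g$-measure. It remains to take $S=\R\setminus Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} M.L. Brodskii, {\it On some properties of sets of positive
measure}, Uspekhi Mat. Nauk {\bf 4} (1949), no. 3, 136--138 (in Russian).

\bibitem{Bu} Z. Buczolich, {\it Product sets in the plane, sets of the form
$A+B$ on the real line and Hausdorff measures}, Acta Math. Hungar. {\bf 65}
(1994), 107--113.

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, {\it Multidimensional van
der Corput and sublevel set estimates}, J. Amer. Math. Soc. {\bf 12} (1999),
981--1015.

\bibitem{CSZ} Y. Chen, O. Silier and R. Zhang, {\it Cartesian grids and
planar sublevel sets for mixed derivatives}, arXiv:2612.39624.

\bibitem{DMS} G. Dahia, J.P. Marciano and V. Souza, {\it Dense sets without
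large sumsets}, arXiv:2607.15269.

\bibitem{Eg} H.G. Eggleston, {\it Two measure properties of Cartesian
product sets}, Quart. J. Math. Oxford (2) {\bf 5} (1954), 108--115.

\bibitem{Er} P. Erd\H os, {\it On extremal problems of graphs and
generalized graphs}, Israel J. Math. {\bf 2} (1964), 183--190.

\bibitem{EO} P. Erd\H os and J.C. Oxtoby, {\it Partitions of the plane into
sets having positive measure in every non-null measurable product set},
Trans. Amer. Math. Soc. {\bf 79} (1955), 91--102.

\bibitem{HH} F. Hern\'andez and L. Hetzel, {\it On growth rates of infinite
and finite sumsets}, arXiv:2606.07310.

\bibitem{KST} T. K\H ov\'ari, V.T. S\'os and P. Tur\'an, {\it On a problem
of K. Zarankiewicz}, Colloq. Math. {\bf 3} (1954), 50--57.

\bibitem{My} J. Mycielski, {\it Algebraic independence and measure}, Fund.
Math. {\bf 61} (1967), 165--169.

\bibitem{Ra} T. Ransford, {\it Potential Theory in the Complex Plane},
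Cambridge Univ. Press, Cambridge, 1995.

\bibitem{Sz} B. Szegedy, {\it An information theoretic approach to
Sidorenko's conjecture}, arXiv:1406.6738.

\bibitem{ZY} Z. Zhang and R.W. Yeung, {\it On characterization of entropy
function via information inequalities}, IEEE Trans. Inform. Theory {\bf 44}
(1998), 1440--1452.

\end{thebibliography}

\end{document}
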